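# Weisfeiler–Leman and Graph Spectra without Homomorphism Counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rattan and Seppelt (SODA 2023) constructed families $\mathcal A_k^d$ of generalised adjacency matrices with the following property. Two graphs are indistinguishable after $d$ iterations of the $k$-dimensional Weisfeiler–Leman algorithm if and only if a pseudo-stochastic matrix intertwines their matrices in $\mathcal A_k^d$. Their proof passes through counting logic, homomorphism counts, a finitely generated semigroup of bilabelled graphs, and a variant of the Specht–Wiegmann Theorem. We give a short, self-contained proof which uses only induction and double counting. It also shows that the pseudo-stochastic matrix can always be taken to be a permutation matrix.

## 1 Introduction

Eigenvalues and iterated colourings are two standard means of telling graphs apart. The spectrum of the adjacency matrix is determined by the two-dimensional Weisfeiler–Leman algorithm, so spectral conditions which match the $k$-dimensional algorithm ($k$-WL) for every $k$ require other matrices.

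Rattan and Seppelt [12] found such matrices. For all $k\ge1$ and $d\ge0$, they defined a finite family $\mathcal A_k^d$ of *matrix maps*, each of which assigns a matrix $\widehat{\boldsymbol A}_G$ to every graph $G$. They proved that this family captures exactly $d$ iterations of $k$-WL. This theorem is the subject of the present paper. We do not treat their independent results on invariants between 1-WL and 2-WL, which Arvind, Fuhlbrück, Köbler, and Verbitsky [3] have revisited using walk counts.

### 1.1 Our Results: A direct proof and a permutation matrix

A complex matrix is *pseudo-stochastic* if each of its rows and columns sums to one. Its entries need not be non-negative. The family $\mathcal A_k^d$ is written out in Section 2.2.

**Theorem 1.1.** *Let $k\ge1$ and $d\ge0$. For graphs $G$ and $H$, the following are equivalent:*

1. *$G$ and $H$ are indistinguishable after $d$ iterations of $k$-WL.*
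2. *There is a pseudo-stochastic matrix $X$ with $X\widehat{\boldsymbol A}_G=\widehat{\boldsymbol A}_HX$ for all $\widehat{\boldsymbol A}\in\mathcal A_k^d$.*
3. *There is a permutation matrix $X$ with $X\widehat{\boldsymbol A}_G=\widehat{\boldsymbol A}_HX$ for all $\widehat{\boldsymbol A}\in\mathcal A_k^d$.*

The equivalence of the first two assertions is [12, Theorem 1.5]. It is noted there that the second assertion forces the main parts of the spectra to agree. The third assertion shows that the whole spectra agree, and that the same holds for every polynomial in these matrices.

The proof has three steps.

1. **Remove equality.** The matrices cannot test whether a newly chosen vertex equals an earlier one. We show that $k$-WL does not need this test, because tuples with repeated entries can be subtracted from every count (Section 3).
2. **From colours to matrices.** Equal multisets of colours give bijections. Choosing these one coordinate at a time gives a permutation matrix (Section 4.2).
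3. **From matrices to colours.** The equations make the partial sums of $X$ consistent. By double counting, a non-zero partial sum can only connect tuples of the same colour (Section 4.3).

### 1.2 Earlier Work

The proof in [12] first translates WL colours into counting logic, following Cai, Fürer, and Immerman [5]. It then translates formulas into homomorphism counts from graphs with pebble forest covers, following Dvořák [7] and Dawar, Jakl, and Reggio [6]. Next, it shows that suitably labelled versions of these graphs are closed under series composition and are generated by $\mathcal A_k^d$. Finally, it obtains $X$ from the pseudo-stochastic Specht–Wiegmann Theorem of Grohe, Rattan, and Seppelt [9]. Adler, Fluck, Seppelt, and Spitzer [2] give an elementary proof of the translation into homomorphism counts, which covers one of these four stages. Our proof uses none of the four, and no cited result enters it.

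Several of its ideas have precedents.

- The bijections in Step 2 form a strategy for Duplicator in Hella's bijective pebble game [10]. Abramsky, Dawar, and Wang [1] regard such strategies as isomorphisms between structures built from sequences of pebble moves. Our permutation matrix is a bounded-length instance of that idea.
- The partial sums in Step 3 satisfy equations of Sherali–Adams type, whose relation to pebble games was studied in [4, 8]. The closest system is the one for treedepth in [9, Theorem 1.2]. Its variables are indexed by ordered tuples, and it has a non-negative solution whenever it has a rational one. That result is obtained through homomorphism counts.
- That equality can be eliminated from fragments of counting logic is shown in [6] by categorical means. We prove the form we need directly, by subtracting degenerate tuples as in Lovász's argument [11].

Our contribution is to connect colours and matrices directly, in both directions.

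## 2 Preliminaries

Graphs are finite, simple, and undirected. Fix $k\ge1$ and $d\ge0$, and put $m:=k+d$. Tuples are concatenated by juxtaposition, and $x|_\ell$ consists of the first $\ell$ entries of $x$. For a tuple $\sigma=(\sigma_1,\dots,\sigma_t)$ of positions of $x$, possibly with repetitions, we call $x_\sigma:=(x_{\sigma_1},\dots,x_{\sigma_t})$ a *selection* from $x$. Multisets are written $\{\!\{\cdots\}\!\}$.

### 2.1 Weisfeiler–Leman

For a tuple $u$ of vertices of a graph, let
$$\operatorname{eq}(u):=\{(i,j)\mid u_i=u_j\},\qquad \operatorname{adj}(u):=\{(i,j)\mid u_iu_j\text{ is an edge}\}.$$
The *atomic type* is $\operatorname{atp}(u):=(\operatorname{eq}(u),\operatorname{adj}(u))$. We suppress the graph in the notation, and $w$ always ranges over the graph containing the tuple at hand. For a $k$-tuple $v$, put $\mathsf{WL}_k^0(v):=\operatorname{atp}(v)$ and
$$\mathsf{WL}_k^{r+1}(v):=\Big(\mathsf{WL}_k^r(v),\ \{\!\{\big(\operatorname{atp}(vw),\mathsf{WL}_k^r(v[1/w]),\dots,\mathsf{WL}_k^r(v[k/w])\big)\mid w\}\!\}\Big),$$
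where $v[i/w]$ is $v$ with its $i$-th entry replaced by $w$. Two graphs are *indistinguishable after $d$ iterations of $k$-WL* if their $k$-tuples have the same multiset of $\mathsf{WL}_k^d$-colours.

A function $f$ on tuples of a given length *determines* another such function $g$ if any two tuples with the same $f$-value have the same $g$-value. The two tuples may lie in different graphs. We write $f\equiv g$ if each determines the other.

### 2.2 The Matrix Maps

A *word* is a tuple over $[k+1]=\{1,\dots,k+1\}$. Its letters should be thought of as pebbles. A position $i$ is *live* in a word $p$ if the letter $p_i$ does not occur at any later position. A word of length $m$ is *admissible* if, within its first $k$ positions, the occurrences of each letter are consecutive.

For a graph $G$, consider the following $0/1$-matrices with rows and columns indexed by $V(G)^m$:

- $E^p_G$ is diagonal, with entry $1$ at $x$ iff $x_i=x_j$ for all $i,j\le k$ with $p_i=p_j$.
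- $A^{ij}_G$ is diagonal, with entry $1$ at $x$ iff $x_ix_j\in E(G)$.
- $J^\ell_G$ has entry $1$ at $(x,x')$ iff $x|_\ell=x'|_\ell$.

Let $e_p$, for $p\in[k+1]^m$, be the standard basis vectors of the space indexed by words of length $m$.

**Definition 2.1** ([12, Definitions 4.2 and 4.6]). The family $\mathcal A_k^d$ consists of the following matrix maps, for all admissible words $p$ and $q$:

1. the *identity maps* $E^p\otimes e_pe_p^T$,
2. the *adjacency maps* $E^pA^{ij}\otimes e_pe_p^T$, where $1\le i<j\le m$ and $i$ is live in $p|_j$,
3. the *join maps* $E^pJ^\ell\otimes e_pe_q^T$, where $k\le\ell<m$ and $p|_\ell=q|_\ell$.

**Remark 2.2.** In [12], these maps are presented as augmented homomorphism matrices of bilabelled graphs. A non-decreasing tuple $\boldsymbol h$ records which of the first $k$ labels lie on the same vertex. Two of these labels share a vertex exactly when they carry the same pebble, so $\boldsymbol h$ contributes the factor $E^p$.

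The proof is insensitive to the conventions for these labels. Section 4.2 works with $E^p$ replaced by any diagonal matrix whose entry at $x$ depends only on $\operatorname{atp}(x|_k)$. Section 4.3 uses only words beginning with $1,2,\dots,k$, for which $E^p$ is the identity matrix.

### 2.3 Double Counting

The following observation is familiar from the theory of fractional isomorphism, cf. [13]. It does not require non-negative entries.

**Lemma 2.3.** *Let $Z$ be a complex matrix whose row and column sums all equal the same number $\lambda\ne0$. Suppose that its rows and columns are coloured so that $Z(y,x)\neq0$ only if $y$ and $x$ have the same colour. Then the rows and the columns have the same multiset of colours.*

*Proof.* Suppose that $a$ rows and $b$ columns have a given colour. The sum of the entries in this $a\times b$ block is $a\lambda$ when computed by rows, and $b\lambda$ when computed by columns. ∎

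In particular, pseudo-stochastic matrices are square. Thus each assertion of Theorem 1.1 implies $|V(G)|=|V(H)|$. The theorem is trivial for graphs without vertices, so from now on all graphs have the same number $n\ge1$ of vertices.

## 3 Weisfeiler–Leman without Equality

We define colours which refer only to adjacency, and show that they distinguish the same graphs as $k$-WL, iteration by iteration.

**Definition 3.1.** For a tuple $u$ of any length, put $\chi_0(u):=\operatorname{adj}(u)$ and
$$\chi_{r+1}(u):=\Big(\operatorname{adj}(u),\ \big(\{\!\{\chi_r(u_\sigma w)\mid w\}\!\}\big)_\sigma\Big),$$
where $\sigma$ ranges over all tuples of at most $k$ positions of $u$.

Not all $\sigma$ are needed. Call a family $\Sigma$ of such tuples a *cover* if every set of at most $k$ positions of $u$ is contained in some member of $\Sigma$.

**Lemma 3.2.** *Let $r\ge0$, and let $\Sigma$ be a cover.*

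1. *For every tuple $\tau$ of positions, $\chi_r(u)$ determines $\chi_r(u_\tau)$.*
2. $\chi_{r+1}(u)\equiv\big(\operatorname{adj}(u),\,(\{\!\{\chi_r(u_\sigma w)\mid w\}\!\})_{\sigma\in\Sigma}\big)$.
3. $\chi_r(u)\equiv\big(\operatorname{adj}(u),\,(\chi_r(u_\sigma))_{\sigma\in\Sigma}\big)$.

*Proof.* A selection from $u_\tau$ is a selection from $u$. Hence every component of $\chi_r(u_\tau)$ can be read off from $\chi_r(u)$, which proves (1).

If the entries of $\tau$ are among those of $\sigma$, then $u_\tau w$ is a selection from $u_\sigma w$, by positions independent of $w$. By (1), the multiset indexed by $\sigma$ determines the one indexed by $\tau$. This proves (2).

In (3), the left side determines the right side by (1). The converse is trivial for $r=0$. For $r>0$, it follows from (2), since $\chi_r(u_\sigma)$ has $\{\!\{\chi_{r-1}(u_\sigma w)\mid w\}\!\}$ as a component. ∎

The next lemma recovers equality from counts.

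**Lemma 3.3.** *Let $r,j\ge0$. Let $u$ and $u'$ be possibly empty tuples of the same length in graphs $G$ and $H$, with $\operatorname{eq}(u)=\operatorname{eq}(u')$. If*
$$\{\!\{\chi_r(us)\mid s\in V(G)^j\}\!\}=\{\!\{\chi_r(u's')\mid s'\in V(H)^j\}\!\},$$
*then the same identity holds with the pair $(\operatorname{eq},\chi_r)$ in place of $\chi_r$.*

*Proof.* We use induction on $j$. The case $j=0$ is trivial, so let $j\geq1$. Delete the last entry of every tuple, using Lemma 3.2(1), and divide all multiplicities by $n$. This gives the hypothesis for $j-1$, and therefore the conclusion for $j-1$.

Now sort the tuples $us$ and $u's'$ by their value $e$ under $\operatorname{eq}$, which we call their *pattern*. Suppose that $e$ makes one of the last $j$ entries repeat an earlier entry. In both graphs, deleting the repetition maps the tuples of pattern $e$ bijectively onto the shorter tuples of one pattern $e'$. The longer tuple is a selection from the shorter one, by positions depending only on $e$. By the conclusion for $j-1$ and Lemma 3.2(1), the tuples of pattern $e$ have the same multiset of $\chi_r$-colours in $G$ and $H$.

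Only one other pattern can occur, namely the one in which none of the last $j$ entries repeats an earlier entry. Its multisets agree as well, by subtraction from the hypothesis. ∎

**Proposition 3.4.** *For every $r\ge0$, it holds that $\mathsf{WL}_k^r\equiv(\operatorname{eq},\chi_r)$ on $k$-tuples.*

*Proof.* For $r=0$, both sides are the atomic type. Assume the statement for $r$. The tuples $v,v[1/w],\dots,v[k/w]$ are the selections from $vw$ given by a cover. By Lemma 3.2(3) and the inductive hypothesis,
$$(\operatorname{eq},\chi_r)(vw)\equiv\big(\operatorname{atp}(vw),\mathsf{WL}_k^r(v),\mathsf{WL}_k^r(v[1/w]),\dots,\mathsf{WL}_k^r(v[k/w])\big).$$
Taking multisets over $w$ gives the first equivalence in
$$\mathsf{WL}_k^{r+1}(v)\equiv\{\!\{(\operatorname{eq},\chi_r)(vw)\mid w\}\!\}\equiv\big(\operatorname{eq}(v),\{\!\{\chi_r(vw)\mid w\}\!\}\big)\equiv(\operatorname{eq},\chi_{r+1})(v).$$
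The second equivalence is Lemma 3.3 with $j=1$. The third is Lemma 3.2(2) for the cover $\{(1,\dots,k)\}$, since any member of the multiset determines $\operatorname{adj}(v)$. ∎

Combining Proposition 3.4 with Lemma 3.3, for empty $u$ and $j=k$, yields the following.

**Corollary 3.5.** *If the $k$-tuples of $G$ and $H$ have the same multiset of $\chi_d$-colours, then $G$ and $H$ are indistinguishable after $d$ iterations of $k$-WL.*

## 4 Matrix Equations for $k$-WL after $d$ Iterations

Both directions of Theorem 1.1 follow one recursion for colours, which we state first.

### 4.1 Colours along a Word

Let $p$ be a word of length $\ell$, where $k\le\ell\le m$. Write $L(p)$ for the increasing tuple of its live positions. For an $\ell$-tuple $x$ of vertices, define
$$c_p(x):=\chi_{m-\ell}(x_{L(p)}).$$
This is the colour of the currently pebbled vertices when $m-\ell$ moves remain. For $\ell=m$, it is just $\operatorname{adj}(x_{L(p)})$.

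**Lemma 4.1.** *If $\ell<m$, then*
$$c_p(x)\equiv\Big(\operatorname{adj}(x_{L(p)}),\ \big(\{\!\{c_{pa}(xw)\mid w\}\!\}\big)_{a\in[k+1]}\Big).$$

*Proof.* Let $\sigma^a$ be $L(p)$ without the position carrying the letter $a$, if there is one. Then $(xw)_{L(pa)}=x_{\sigma^a}w$. Live positions carry distinct letters, so $\sigma^a$ has at most $k$ entries. Any set of at most $k$ live positions misses some letter $a$ and is thus contained in $\sigma^a$. Hence the $\sigma^a$ form a cover of the live positions, and Lemma 3.2(2) applies. ∎

We also split the matrix equations into blocks. Write $X=\sum_{p,q}X_{p,q}\otimes e_pe_q^T$, where $X_{p,q}$ has rows indexed by $V(H)^m$ and columns indexed by $V(G)^m$. For a matrix map $M\otimes e_pe_q^T$, the equation $X(M_G\otimes e_pe_q^T)=(M_H\otimes e_pe_q^T)X$ says precisely that
$$X_{p,p}M_G=M_HX_{q,q},\qquad X_{p',p}M_G=0\ \ (p'\ne p),\qquad M_HX_{q,q'}=0\ \ (q'\ne q).\tag{4.1}$$

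### 4.2 From Colours to Matrices

**Proposition 4.2.** *In Theorem 1.1, the first assertion implies the third.*

*Proof.* By Proposition 3.4, there is a bijection $f\colon V(G)^k\to V(H)^k$ preserving $\operatorname{eq}$ and $\chi_d$. For every word $p$ of length $\ell$ with $k\le\ell\le m$, we construct a bijection $f_p\colon V(G)^\ell\to V(H)^\ell$ preserving $c_p$.

For $\ell=k$, take $f_p:=f$, which preserves $c_p$ by Lemma 3.2(1). Suppose that $f_p$ is given and $\ell<m$. For every letter $a$ and every $x\in V(G)^\ell$, Lemma 4.1 provides a bijection $g_{p,a,x}\colon V(G)\to V(H)$ such that
$$f_{pa}(xw):=f_p(x)\,g_{p,a,x}(w)$$
has the same $c_{pa}$-colour as $xw$ for all $w$. The map $f_{pa}$ is again a bijection. By construction, words $p$ of length $m$ satisfy
$$f_p(x)|_\ell=f_{p|_\ell}(x|_\ell)\qquad(k\le\ell\le m).\tag{4.2}$$

Let $X$ be the block-diagonal permutation matrix with $X_{p,p}(y,x)=1$ iff $y=f_p(x)$. For a map $M\otimes e_pe_q^T$ in $\mathcal A_k^d$, condition (4.1) then reduces to
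$$M_G(x,x')=M_H(f_p(x),f_q(x'))\qquad\text{for all }x,x'\in V(G)^m.$$
We check this for each factor of $M$ using (4.2).

- The diagonal entries of $E^p$, and those of $A^{ij}$ for $j\le k$, depend only on $\operatorname{atp}(x|_k)$. This is preserved by $f$.
- For $A^{ij}$ with $j>k$, both $i$ and $j$ are live in $p|_j$. So $c_{p|_j}$ records whether $x_i$ and $x_j$ are adjacent, and $f_{p|_j}$ preserves this colour.
- For $J^\ell$, the maps $f_{p|_\ell}$ and $f_{q|_\ell}$ are the same bijection. So $x|_\ell=x'|_\ell$ iff $f_p(x)|_\ell=f_q(x')|_\ell$. ∎

### 4.3 From Matrices to Colours

**Proposition 4.3.** *In Theorem 1.1, the second assertion implies the first.*

*Proof.* In this proof, all words begin with $1,2,\dots,k$. Such words of length $m$ are admissible, and $E^p$ is the identity matrix for them. By (4.1) for the identity maps, $X_p:=X_{p,p}$ is the only non-zero block in its block row and in its block column. Hence $X_p$ is pseudo-stochastic.

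We extend the definition of $X_p$ to words $p$ of length $\ell$ with $k\le\ell<m$. Let $x\in V(G)^\ell$ and $y\in V(H)^\ell$. For any two extensions $p',p''$ of $p$ to length $m$, the join maps give $X_{p'}J^\ell_G=J^\ell_HX_{p''}$. The entry of this equation at $(yt',xs'')$ reads
$$\sum_{s\in V(G)^{m-\ell}}X_{p'}(yt',xs)=\sum_{t\in V(H)^{m-\ell}}X_{p''}(yt,xs'').\tag{4.3}$$
The left side does not involve $p''$ or $s''$, and the right side does not involve $p'$ or $t'$. So the common value depends only on $p$, $y$, and $x$. Call it $X_p(y,x)$.

The two sides of (4.3) show, respectively, that the rows and the columns of the matrix $X_p$ sum to one. They also show that, for every letter $a$ and all $z_0\in V(H)$ and $w_0\in V(G)$,
$$\sum_{w\in V(G)}X_{pa}(yz_0,xw)=X_p(y,x)=\sum_{z\in V(H)}X_{pa}(yz,xw_0).\tag{4.4}$$

**Claim.** *For every word $p$ of length $\ell$ with $k\le\ell\le m$, if $X_p(y,x)\neq0$ then $c_p(x)=c_p(y)$.*

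*Proof of Claim.* We first compare adjacencies. Since $X_p(y,x)\ne0$, there are extensions $p',y',x'$ of $p,y,x$ to length $m$ with $X_{p'}(y',x')\ne0$. Let $i<j$ be live positions of $p$. Then $i$ is live in $p'|_j$, so the adjacency maps give $X_{p'}A^{ij}_G=A^{ij}_HX_{p'}$. The entry at $(y',x')$ shows that $x_ix_j\in E(G)$ iff $y_iy_j\in E(H)$. Thus
$$\operatorname{adj}(x_{L(p)})=\operatorname{adj}(y_{L(p)}).$$
This proves the claim for $\ell=m$.

For $\ell<m$, we use downward induction. Fix a letter $a$ and consider the matrix $Z(z,w):=X_{pa}(yz,xw)$. By (4.4), its row and column sums all equal $X_p(y,x)\neq0$. By the inductive hypothesis, $Z(z,w)\ne0$ only if $c_{pa}(yz)=c_{pa}(xw)$. Lemma 2.3 gives
$$\{\!\{c_{pa}(xw)\mid w\in V(G)\}\!\}=\{\!\{c_{pa}(yz)\mid z\in V(H)\}\!\}.$$
As $a$ was arbitrary, Lemma 4.1 yields $c_p(x)=c_p(y)$. ◁

Finally, take $p=(1,\dots,k)$. All its positions are live, so $c_p=\chi_d$. The matrix $X_p$ is pseudo-stochastic and, by the claim, connects only $k$-tuples of equal $\chi_d$-colour. Lemma 2.3 and Corollary 3.5 finish the proof. ∎

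*Proof of Theorem 1.1.* Proposition 4.2 gives $(1)\Rightarrow(3)$. Permutation matrices are pseudo-stochastic, so $(3)\Rightarrow(2)$. Proposition 4.3 gives $(2)\Rightarrow(1)$. ∎

## 5 Conclusion

The equations given by $\mathcal A_k^d$ follow the recursion of Lemma 4.1. The adjacency maps compare the pebbled vertices, and the join maps compare the multisets of their extensions. Reading this recursion forwards builds a permutation matrix, and reading it backwards extracts the colours from any pseudo-stochastic solution. Consequently, requiring $X$ to be non-negative, integral, or orthogonal does not change the equivalence relation that the equations define.
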